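# Approximation of prescribed dispersion relations by periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functions can be approximated by band functions of periodic Schrödinger operators $-c\Delta+V$ with $c>0$ and smooth real $V$. In dimension $d\ge3$, a continuous function $f$ is a uniform limit of lowest band functions if and only if $f(mk)-f(0)\le m^2(f(k)-f(0))$ for all integers $m$. For fixed $c$ we find a stronger condition, which is necessary and sufficient on coordinate subtori of codimension at least two. The higher bands obey no restriction except evenness, and a version of this holds also for $d=2$. Moreover, for $d\ge3$ every centrally symmetric smooth region containing the origin is, up to an arbitrarily small deformation, the Fermi sea of a lowest band.

## 1. Introduction

The periodic Schrödinger operator
$$H=-c\Delta+V\quad\text{in }\mathsf L^2(\mathbb R^d),\qquad c>0,\quad V\in C^\infty(\mathbb R^d/\mathbb Z^d,\mathbb R),\tag{1.1}$$
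is the basic one-electron model of a crystal. Varying $c$ amounts to varying the lattice constant. The spectrum, the group velocities and the Fermi surfaces of $H$ are all read off from its *band functions* $E_1(k)\le E_2(k)\le\dots$, where $k$ is the quasi-momentum. A detailed account of the theory is given in the survey [Ku].

It is natural to ask which functions occur as band functions. For $d=1$ the answer is contained in the work of Marchenko and Ostrovskii [MO]. For $d\ge2$, to our knowledge, only necessary conditions and examples have been available. Band functions are even and piecewise analytic [Ku], and they are never constant [T]. The lowest one has a non-degenerate minimum at the origin and satisfies $0\le E_1(k)-E_1(0)\le c|k|^2$ [KS]. On the other hand, band edges need not lie at the symmetry points of the Brillouin zone [HKSW, EKW].

Several related inverse results are known. Finitely many spectral gaps can be prescribed, asymptotically for divergence-form operators [Kh] and exactly for weighted graphs [KM]. These results concern the ranges of the band functions and not their shapes. Dispersion curves of one-dimensional spring chains with long-range couplings were designed in [KDC].

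In this paper we answer the question up to uniform approximation. For $d\ge3$ we show that the only restrictions on the lowest band are the inequalities
$$E_1(mk)-E_1(0)\le m^2\bigl(E_1(k)-E_1(0)\bigr),\qquad m\in\mathbb Z,$$
and that $E_2,\dots,E_n$ are arbitrary. We also realise arbitrary centrally symmetric Fermi surfaces. Thus, apart from this symmetry, the general periodic surfaces of Novikov's magnetotransport problem [N] do arise from Schrödinger operators.

The inequalities follow from a variant of the diamagnetic argument; the main point is their sufficiency. To prove it, we take many weakly coupled copies of a nearly free medium and let the lattice translations permute them cyclically. This creates valleys of height about $am^2$ at the multiples $my$ of a chosen quasi-momentum $y$. For $d\ge3$, any finite number of such structures can be interwoven without touching, and the lowest band becomes their lower envelope.

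The structures are built from small heavy "rooms" joined by thin "passages". The limit we need is a weighted version of the borderline case in [KZ, EP], and we include its proof. The use of thin tubes to produce non-local couplings in three dimensions is known from homogenization theory, see [CS]. For the higher bands we adapt the complete-graph construction of Colin de Verdière [CdV].

Section 2 contains the statements. In Section 3 we collect three general lemmas on the convergence of eigenvalues. The main results are proved in Section 4, except for the two-dimensional case, which is treated in Section 5.

## 2. Setting of the problem and main results

### 2.1. The band functions

Let $Y=(0,1)^d$ and $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. For $k\in\mathbb T^d$ we write $|k|$ for the distance from $k$ to $0$, so that $|mk|\le|m|\,|k|$. Let $\mathsf H^1_k$ be the space of $u\in\mathsf H^1_{\rm loc}(\mathbb R^d)$ which are *$k$-quasi-periodic*, that is, $u(x+n)=e^{ik\cdot n}u(x)$ for $n\in\mathbb Z^d$. Then $E_j(k)$ is the $j$-th eigenvalue of the form $\int_Y(c|\nabla u|^2+V|u|^2)\,dx$ on $\mathsf H^1_k$.

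### 2.2. The lowest band

**Theorem 2.1.** *Let $d\ge3$. A continuous function $f\colon\mathbb T^d\to\mathbb R$ is a uniform limit of lowest band functions of operators (1.1) if and only if*
$$f(mk)-f(0)\le m^2\bigl(f(k)-f(0)\bigr)\qquad\text{for all }k\in\mathbb T^d,\ m\in\mathbb Z.\tag{2.1}$$

**Remark 2.2.** Taking $m=-1$ in (2.1) shows that $f$ is even, and letting $m\to\infty$ shows that $f\ge f(0)$.

If $g$ is any even continuous function with $1\le g\le4$, then $f=\min\{g,T|k|^2\}$ satisfies (2.1) for every $T>0$. Hence, outside an arbitrarily small neighbourhood of the origin, $E_1-E_1(0)$ can approximate any even profile whose values vary by at most a factor $4$. By (2.1) with $m=2$, this factor cannot be increased. In particular, the theorem fails for $d=1$, where $E_1$ is monotone on $[0,\pi]$.

In Theorem 2.1 the coefficient $c$ is free. We now fix it. For $1\le p\le d$ we identify $\mathbb T^p$ with $\mathbb T^p\times\{0\}\subset\mathbb T^d$. Let $\mathcal B^p_c$ be the closure in $C(\mathbb T^p)$ of the restrictions of the lowest band functions of all operators (1.1) with this $c$.

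Let $\mathcal F^p_c$ be the set of real $f\in C(\mathbb T^p)$ with the following property: for each $k\in\mathbb T^p$ there are $a\ge0$ and $y\in\mathbb T^p$ such that
$$\begin{aligned}f(k)-f(0)&=a+c|k-y|^2,\\ f(z)-f(0)&\le am^2+c|z-my|^2\qquad\text{for all }z\in\mathbb T^p,\ m\in\mathbb Z.\end{aligned}\tag{2.2}$$

**Theorem 2.3.** *Let $c>0$.*

1. *$\mathcal B^p_c\subset\mathcal F^p_c$ for all $1\le p\le d$.*
2. *$\mathcal B^p_c=\mathcal F^p_c$ if $p\le d-2$.*
3. *$\mathcal F^d_{c/d}\subset\mathcal B^d_c$ if $d\ge3$.*

For example, part 2 describes all limits of lowest dispersion curves along a coordinate axis for $-\Delta+V$ in $\mathbb R^3$ with period $1$.

### 2.3. Higher bands and Fermi surfaces

**Theorem 2.4.** *Let $d\ge2$, let $f_1\le\dots\le f_n$ be even continuous functions on $\mathbb T^d$, and let $\delta>0$. There are an operator (1.1) and an integer $s\ge0$ such that*
$$\max_k|E_{s+j}(k)-f_j(k)|<\delta,\qquad j=1,\dots,n,$$
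*and no other band meets $[-1/\delta,1/\delta]$. For $d\ge3$ one can take $s=1$. If $n=1$ and $f_1$ is smooth, the estimate can be achieved in any given $C^r$-norm.*

By Theorem 2.1, the value $s=1$ is optimal.

Recall that the *Fermi surface* at energy $E$ is the set of all $k$ such that $E_j(k)=E$ for some $j$. By a *smooth region* we mean the interior of a compact smooth $d$-dimensional submanifold of $\mathbb T^d$ with non-empty boundary. It need not be connected.

**Theorem 2.5.** *Let $d\ge2$, $r\ge1$, and let $U=-U$ be a smooth region. There are an operator (1.1), an index $j$, and a diffeomorphism $\Psi$ of $\mathbb T^d$, arbitrarily $C^r$-close to the identity, with the following properties:*

- *the $j$-th band is disjoint from all other bands;*
- *$0$ is a regular value of $E_j$, and $\{k:E_j(k)<0\}=\Psi(U)$.*

*In particular, the whole Fermi surface at energy $0$ is $\Psi(\partial U)$. If $d\ge3$ and $0\in U$, one can take $j=1$.*

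A non-empty sublevel set of $E_1$ is always symmetric and contains the origin, so neither assumption can be dropped in the last statement.

Three questions are left open here: the lowest band for $d=2$, the factor $d$ between parts 1 and 3 of Theorem 2.3, and the joint restrictions on the lowest and the higher bands.

## 3. Abstract tools

### 3.1. Comparison of eigenvalues

Let $\mathfrak a$ and $\tilde{\mathfrak a}$ be closed, densely defined, non-negative forms with discrete spectrum in two Hilbert spaces. Denote their eigenvalues by $\lambda_j$ and $\tilde\lambda_j$. An eigenvalue whose index exceeds the dimension of the space is set to $+\infty$. We write $\|u\|_1^2=\mathfrak a[u]+\|u\|^2$.

The following lemma is a variant of [EP, Lemma 2.1]. As in [KP], we measure the error on the resolvent scale.

**Lemma 3.1.** *Let $J\colon\operatorname{dom}\mathfrak a\to\operatorname{dom}\tilde{\mathfrak a}$ be linear and satisfy*
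$$\|u\|^2\le\|Ju\|^2+\delta\|u\|_1^2,\qquad\tilde{\mathfrak a}[Ju]\le\mathfrak a[u]+\delta\|u\|_1^2.\tag{3.1}$$
*Then $(1+\tilde\lambda_j)^{-1}\ge(1+\lambda_j)^{-1}-\delta$ for all $j$.*

*Proof.* We may assume that $\lambda_j<\infty$ and $t:=\delta(1+\lambda_j)<1$. For a unit vector $u$ in the span of the first $j$ eigenvectors of $\mathfrak a$, we have $\|Ju\|^2\ge1-t$ and $\tilde{\mathfrak a}[Ju]\le\lambda_j+t$. Hence $J$ is injective on this span. The min-max principle gives $1+\tilde\lambda_j\le(1+\lambda_j)/(1-t)$. ∎

### 3.2. Weighted problems

Fix $c>0$. A *weighted problem* consists of a periodic open set $\Omega\subset\mathbb R^d$ with Lipschitz boundary and periodic functions $\rho>0$, $\sigma\ge0$ with $\rho,\rho^{-1},\sigma\in\mathsf L^\infty(\Omega)$. Its band functions $E_j(k)$ are the eigenvalues of
$$\mathfrak a[u]=\int_{\Omega\cap Y}\bigl(c\rho|\nabla u|^2+\sigma|u|^2\bigr)dx\quad\text{in }\mathsf L^2(\Omega\cap Y,\rho\,dx),$$
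defined on the $k$-quasi-periodic $\mathsf H^1$-functions on $\Omega$.

We call the problem *smooth* if $\Omega=\mathbb R^d$ and $\rho,\sigma\in C^\infty$. In this case the map $u\mapsto\rho^{1/2}u$ turns it into the operator (1.1) with
$$V=\sigma/\rho+c\,\rho^{-1/2}\Delta\rho^{1/2},$$
and preserves the band functions.

**Lemma 3.2.** *Finitely many band functions of a weighted problem can be approximated uniformly and simultaneously by those of smooth weighted problems with the same $c$.*

*Proof.* For $q\in\mathbb R^d$ one has
$$\mathfrak a[e^{iq\cdot x}u]^{1/2}\le\mathfrak a[u]^{1/2}+\sqrt c\,|q|\,\|u\|.$$
Thus $E_j^{1/2}$ is $\sqrt c$-Lipschitz for every weighted problem. In each of the following two steps it is therefore enough to prove convergence for fixed $k$.

First extend the problem to $\mathbb R^d$ by setting $\rho=\eta^2$ and $\sigma=\eta$ outside $\Omega$, where $0<\eta<1$. A bounded extension operator for quasi-periodic $\mathsf H^1$-functions satisfies (3.1) with $\delta=C\eta$. The restriction to $\Omega$ satisfies (3.1) with $\delta=\eta$, because $\rho=\eta\sigma$ outside $\Omega$. By Lemma 3.1 the eigenvalues converge as $\eta\to0$.

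Now let $\Omega=\mathbb R^d$, and let $\rho_i,\sigma_i$ be mollifications of $\rho,\sigma$. They converge boundedly almost everywhere, and the $\rho_i$ have a common positive lower bound. Dominated convergence on the span of the first $j$ eigenfunctions gives $\limsup_i E_j^{(i)}\le E_j$.

The first $j$ orthonormal eigenfunctions of the mollified problems are then bounded in $\mathsf H^1(Y)$. Along a subsequence realising $\liminf_iE_j^{(i)}$, they converge weakly in $\mathsf H^1$ and strongly in $\mathsf L^2$ to a $\rho$-orthonormal system. For a fixed linear combination $u_i\rightharpoonup u$ of them we have $\rho_i^{1/2}\nabla u_i\rightharpoonup\rho^{1/2}\nabla u$. Lower semicontinuity and the min-max principle give $E_j\le\liminf_iE_j^{(i)}$. ∎

**Lemma 3.3.** *Consider a sequence of weighted problems with the same $c$ for which $E_j$ converges uniformly. Suppose that $|E_l(k)-E_j(k)|$, $l\ne j$, has a positive lower bound independent of $k$ and of the problem. Then $E_j$ converges in $C^\infty(\mathbb T^d)$.*

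*Proof.* The numbers $E_l(k+q)$ are the eigenvalues of the form
$$\mathfrak a_q[u]=\mathfrak a[u]+2c\,q\cdot\operatorname{Im}\int_{\Omega\cap Y}\rho\,\bar u\nabla u\,dx+c\,(q\cdot q)\|u\|^2$$
on $k$-quasi-periodic functions. This form is a polynomial in $q\in\mathbb C^d$, and
$$|\mathfrak a_q[u]-\mathfrak a[u]|\le\bigl(\sqrt c\,|q|+c|q|^2\bigr)\|u\|_1^2.$$
Take a circle of fixed small radius around $E_j(k)$. On it, the Neumann series for the resolvent converges for $q$ in a complex ball independent of $k$ and of the problem (cf. [Ka, Chap. VII, §4]). Hence $q\mapsto E_j(k+q)$ extends holomorphically to this ball, with a uniform bound. Cauchy's estimates bound all derivatives, and the Arzelà–Ascoli theorem completes the proof. ∎

## 4. Proofs of the main results

### 4.1. Preliminaries: graphs, rooms and passages

A *periodic graph* is a graph without loops, possibly with multiple edges, on which $\mathbb Z^d$ acts freely with finite quotient. A *drawing* is an equivariant embedding into $\mathbb R^d$ whose edges are smooth simple arcs, straight near their ends and meeting only at common endpoints.

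For $d\ge3$, every equivariant placement of the vertices at distinct points extends to a drawing. Moreover, the length of each edge can be taken arbitrarily close to the distance between its endpoints. This is general position for finitely many arcs in $\mathbb R^d/\mathbb Z^d$.

A *model* is a periodic operator
$$(Au)(v)=\alpha_vu(v)+\sum_{e=vw}\alpha_eu(w),\qquad\alpha_v,\alpha_e\in\mathbb R,\quad\alpha_e\ne0.$$
On $k$-quasi-periodic functions it is a Hermitian $N\times N$ matrix $A(k)$, where $N$ is the number of vertex orbits. We denote its eigenvalues by $\lambda_j(k)$.

The model is *negative* if $\alpha_e<0$ for all edges. After adding a constant, a negative model has the form
$$\sum_e\kappa_e|u(e^+)-u(e^-)|^2+\sum_v\sigma_v|u(v)|^2,\qquad\kappa_e>0,\quad\sigma_v\ge0,\tag{4.1}$$
with respect to the squared norm $\sum_v|u(v)|^2$. Here $e^\pm$ are the endpoints of $e$. Sums $\sum_e$ and $\sum_v$ always run over orbits.

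Suppose that the graph is drawn in $\mathbb R^d$, $d\ge2$, with edge lengths $\ell_e\le\ell$. Put
$$\mu_e=\frac{\kappa_e\ell_e^2}{c},\qquad m_v=1-\frac12\sum_{e\ni v}\mu_e,\qquad\text{and assume that }m_v>0\text{ for all }v.\tag{4.2}$$
Parametrise each edge by $t\in[0,1]$, proportionally to arc length. On continuous quasi-periodic functions which are $\mathsf H^1$ on the edges, consider
$$\mathfrak g[u]=\sum_e\kappa_e\int_0^1|u_e'|^2dt+\sum_v\sigma_v|u(v)|^2,\qquad\|u\|_G^2=\sum_e\mu_e\int_0^1|u_e|^2dt+\sum_vm_v|u(v)|^2.$$
Let $\Lambda_j(k)$ be the corresponding eigenvalues.

**Lemma 4.1.** *For all $j$ and $k$,*
$$\bigl|(1+\Lambda_j(k))^{-1}-(1+\lambda_j(k))^{-1}\bigr|\le\ell/\sqrt c.$$

*Proof.* We may assume that $\tau:=\ell/(2\sqrt c)\le1/2$. Integration by parts gives
$$\Bigl|\frac{|u_e(0)|^2+|u_e(1)|^2}2-\int_0^1|u_e|^2dt\Bigr|=\Bigl|\int_0^1\bigl(t-\tfrac12\bigr)(|u_e|^2)'dt\Bigr|\le\|u_e\|\,\|u_e'\|.$$
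Multiply by $\mu_e\le2\tau\sqrt{\mu_e\kappa_e}$ and sum over the edges. This yields
$$\Bigl|\sum_v|u(v)|^2-\|u\|_G^2\Bigr|\le\tau\bigl(\mathfrak g[u]+\|u\|_G^2\bigr).$$
Restriction to the vertices does not increase the form, so it satisfies (3.1) with $\delta=\tau$. Linear interpolation preserves the form, so it satisfies (3.1) with $\delta=\tau/(1-\tau)\le2\tau$. It remains to apply Lemma 3.1. ∎

**Lemma 4.2.** *Finitely many of the functions $\Lambda_j$ can be approximated uniformly and simultaneously by the band functions of weighted problems with the same $c$.*

*Proof.* Let the passage $P_e$ be the normal tube of radius $\varepsilon$ along the whole edge $e$. Let the room $R_v$ be the ball of radius $K\varepsilon$ around $v$. We fix $K>1$ so large that, for small $\varepsilon$, passages overlap only inside rooms. The union $\Omega_\varepsilon$ of all rooms and passages has Lipschitz boundary. On it we take the periodic extensions of
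$$\rho=\sum_v\frac{m_v}{|R_v|}\mathbf 1_{R_v}+\sum_e\frac{\mu_e}{|P_e|}\mathbf 1_{P_e},\qquad\sigma=\sum_v\frac{\sigma_v}{|R_v|}\mathbf 1_{R_v}.$$
Writing $\langle\cdot\rangle_D$ for the mean value over $D$, we have
$$\|U\|^2=\sum_vm_v\langle|U|^2\rangle_{R_v}+\sum_e\mu_e\langle|U|^2\rangle_{P_e},$$
$$\mathfrak a[U]=\sum_v\Bigl(cm_v\langle|\nabla U|^2\rangle_{R_v}+\sigma_v\langle|U|^2\rangle_{R_v}\Bigr)+\sum_e\kappa_e\ell_e^2\langle|\nabla U|^2\rangle_{P_e}.$$
In tubular coordinates $(t,z)$, $|z|<\varepsilon$, the Euclidean metric on $P_e$ lies between $(1\pm C\varepsilon)(\ell_e^2dt^2+dz^2)$. Here and below, $C$ does not depend on $\varepsilon$ or $k$.

*From the graph to the domain.* As in [KP, Sec. 4.2], we flatten functions near the junctions by a piecewise linear change of variable. Let $\Phi_e\colon[0,1]\to[0,1]$ equal $0$ on $[0,K\varepsilon/\ell_e]$, equal $1$ on $[1-K\varepsilon/\ell_e,1]$, and be linear in between. Set $Ju=u(v)$ on $R_v$ and $Ju=u_e(\Phi_e(t))$ on $P_e$. These definitions agree on the overlaps. Changing variables gives
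$$\mathfrak a[Ju]\le(1+C\varepsilon)\mathfrak g[u],\qquad\|Ju\|^2\ge(1-C\varepsilon)\|u\|_G^2.$$

*From the domain to the graph.* Let $U_e(t)$ be the mean of $U$ over the cross-section of $P_e$ at $t$. The Cauchy–Schwarz and Poincaré inequalities give
$$\int_0^1|U_e'|^2dt\le(1+C\varepsilon)\ell_e^2\langle|\nabla U|^2\rangle_{P_e},$$
$$\langle|U|^2\rangle_{P_e}\le(1+C\varepsilon)\int_0^1|U_e|^2dt+C\varepsilon^2\langle|\nabla U|^2\rangle_{P_e},$$
$$|\langle U\rangle_{R_v}|^2\le\langle|U|^2\rangle_{R_v}\le|\langle U\rangle_{R_v}|^2+C\varepsilon^2\langle|\nabla U|^2\rangle_{R_v}.$$
If $e$ starts at $v$, the cross-section at $t=0$ is a disc of radius $\varepsilon$ through the centre of $R_v$. By the rescaled trace and Poincaré inequalities, and since $m_v>0$,
$$|U_e(0)-\langle U\rangle_{R_v}|^2\le C\varepsilon^2\langle|\nabla U|^2\rangle_{R_v}\le C\varepsilon^2\mathfrak a[U].$$
The same holds at $t=1$.

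Define $\tilde JU(v)=\langle U\rangle_{R_v}$. On the edge $e$, let $\tilde JU$ be $U_e$ plus the affine function which corrects its end values. This correction has $\mathsf H^1$-norm at most $C\varepsilon\,\mathfrak a[U]^{1/2}$.

Thus both $J$ and $\tilde J$ satisfy (3.1) with $\delta=C\varepsilon$. We apply Lemma 3.1 and let $\varepsilon\to0$. ∎

**Remark 4.3.** Both proofs add up estimates for single vertices and edges, and the identification maps commute with the symmetries of the drawing. They therefore also apply to a regular polygon with equal weights. Translations are then replaced by its rotations, and quasi-momenta by the characters of the rotation group.

**Proposition 4.4.** *Let $A$ be a negative model whose graph has a drawing in $\mathbb R^d$, $d\ge2$. There is a sequence of operators (1.1) such that, uniformly in $k$,*
$$E_j\to\lambda_j\quad(j\le N),\qquad E_{N+1}\to+\infty.$$
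*If $\lambda_j(k)$ is simple for every $k$, then $E_j\to\lambda_j$ in $C^\infty$.*

*Proof.* After adding a constant we may assume (4.1). Keep the drawing fixed and let $c\to\infty$. Then (4.2) holds for large $c$. Lemma 4.1 gives $\Lambda_j\to\lambda_j$ for $j\le N$ and $\Lambda_{N+1}\to\infty$, uniformly in $k$.

On each edge, an eigenfunction with eigenvalue $E$ solves $-u_e''=\omega_e^2u_e$, where $\omega_e^2=E\ell_e^2/c$. For $|E|\ell^2<\pi^2c$ it is determined by its vertex values, and these satisfy
$$\sum_{e=vw}\frac{\kappa_e\omega_e}{\sin\omega_e}\bigl(u(v)\cos\omega_e-u(w)\bigr)+(\sigma_v-Em_v)u(v)=0.$$
The determinant of this system is analytic in $(k,E,1/c)$, and it equals $\det(A(k)-E)$ at $1/c=0$. If $\lambda_j$ is everywhere simple, the implicit function theorem therefore gives $\Lambda_j\to\lambda_j$ in $C^\infty$.

For each large $c$, Lemmas 4.2 and 3.2 approximate $\Lambda_1,\dots,\Lambda_{N+1}$ uniformly by band functions of smooth weighted problems. For the simple bands, this approximation holds in $C^\infty$ by Lemma 3.3. A diagonal sequence has the required properties. ∎

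### 4.2. Proof of Theorem 2.3

*Part 1.* The set $\mathcal F^p_c$ is closed: along a uniformly convergent sequence, the pairs $(a,y)$ in (2.2) stay in a compact set. It thus suffices to verify (2.2) for a single operator $H$.

Let $\psi_0>0$ be its periodic ground state and put $\rho=\psi_0^2$. Then
$$f(k):=E_1(k)-E_1(0)=\min\Bigl\{c\int_Y|\nabla u|^2\rho\,dx:\ u\in\mathsf H^1_k,\ \int_Y|u|^2\rho\,dx=1\Bigr\}.$$
Fix $k\in\mathbb T^p$ and a minimiser $u$, which is smooth. Put
$$d\nu=|u|^2\rho\,dx\ \text{ on }Y,\qquad w=\operatorname{Im}\frac{\nabla u}u\ \text{ on }\{u\ne0\}.$$
Then $\nu$ is a probability measure and $w\in\mathsf L^2(\nu)$. Let $b$ be the orthogonal projection of $\int w\,d\nu$ onto $\mathbb R^p\times\{0\}$, and set
$$a=c\int_Y\bigl|\nabla|u|\bigr|^2\rho\,dx+c\int|w-b|^2d\nu,\qquad y=k-b\in\mathbb T^p.$$
By the choice of $b$ we have $f(k)=a+c|b|^2$.

Let $m\ne0$ and $q\in\mathbb R^p\times\{0\}$. The map $\zeta\mapsto|\zeta|(\zeta/|\zeta|)^m$, extended by $0$ at the origin, is Lipschitz on $\mathbb C$. Hence
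$$\tilde u=e^{iq\cdot x}|u|(u/|u|)^m\in\mathsf H^1_{mk+q},\qquad|\tilde u|=|u|.$$
Where $u\ne0$ we have
$$|\nabla\tilde u|^2=\bigl|\nabla|u|\bigr|^2+|u|^2|mw+q|^2,$$
and $\nabla\tilde u=0$ almost everywhere on $\{u=0\}$. Moreover,
$$\int|mw+q|^2d\nu=m^2\int|w-b|^2d\nu+|mb+q|^2.$$
It follows that $f(mk+q)\le am^2+c|mb+q|^2$.

Given $z\in\mathbb T^p$, choose $q$ so that $mb+q$ is a shortest representative of $z-my$. Then $mk+q=z$ in $\mathbb T^p$, and we obtain the inequality in (2.2). For $m=0$ this inequality follows from the test functions $e^{iq\cdot x}$. Finally,
$$f(k)\le a+c|k-y|^2\le a+c|b|^2=f(k),$$
which is the equality in (2.2). This proves part 1.

For the remaining parts we first reduce to simple targets. Let $a>0$, let $Q\ge3$ be an integer, and let $y=2\pi\beta/Q$ with $\beta\in\mathbb Z^p$. Put
$$S_Q(m)=\frac{Q^2}{\pi^2}\sin^2\frac{\pi m}Q,\qquad\psi^c(k)=\min_{m\in\mathbb Z/Q\mathbb Z}\bigl(aS_Q(m)+c|k-my|^2\bigr).\tag{4.3}$$
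The numbers $aS_Q(m)$ are the eigenvalues of the form (4.1) on a cycle of length $Q$ with $\sigma_v=0$ and
$$\kappa_e=\kappa:=aQ^2/4\pi^2.$$

**Lemma 4.5.** *Every $f\in\mathcal F^p_c$ with $f(0)=0$ is a uniform limit of minima of finitely many functions (4.3).*

*Proof.* For $a\ge0$ and $y\in\mathbb T^p$ let
$$\varphi_{a,y}(z)=\inf_{m\in\mathbb Z}\bigl(am^2+c|z-my|^2\bigr).$$
These functions are uniformly Lipschitz and bounded by $cp\pi^2$. By (2.2), at each point one of them touches $f$ from above. By compactness, $f$ is a uniform limit of finite minima of such functions.

By Dini's theorem we may increase each $a$ slightly, and so assume $a>0$. Then only a bounded set of integers $m$ contributes to the infimum. Hence we may also assume $y\in2\pi\mathbb Q^p$.

Now let $Q\to\infty$ through integers with $Qy\in2\pi\mathbb Z^p$. We have $S_Q(m)\to m^2$ for each $m$, and $S_Q(m)\ge4m^2/\pi^2$ for $|m|\le Q/2$. Therefore $\psi^c\to\varphi_{a,y}$ uniformly. ∎

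Constants can be added to $V$, so it remains to approximate finite minima of functions (4.3).

*Part 2.* Write the points of $\mathbb R^d$ as $(x,z)\in\mathbb R^p\times\mathbb R^{d-p}$. Let $O_\theta$ be the rotation by the angle $\theta$ in the first two coordinates of $z$.

Fix one function (4.3). In the plane of rotation, draw the cycle of length $Q$ as a regular polygon of circumradius $h$ centred at the origin. Condition (4.2) holds for small $h$. Thicken the polygon in $\mathbb R^{d-p}$ as in Lemma 4.2. This gives a set $D\subset\{|z|<2h\}$ with a weight $\rho_0$, both invariant under $O_{2\pi/Q}$.

Let $\gamma_m$ be the lowest eigenvalue on $D$ among functions with $U\circ O_{2\pi/Q}=e^{2\pi im/Q}U$. By Remark 4.3, $\gamma_m\to aS_Q(m)$ as $h\to0$, provided that $\varepsilon=\varepsilon(h)$ is small enough.

We now twist this cross-section. Regarding $y=2\pi\beta/Q$ as a vector in $\mathbb R^p$, put
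$$\Omega=\{(x,z):O_{y\cdot x}z\in D\},\qquad\rho(x,z)=\rho_0(O_{y\cdot x}z),\qquad\sigma=0.$$
These data are $\mathbb Z^p$-periodic in $x$. We repeat them periodically in $z$.

The substitution $u(x,z)=U(x,O_{y\cdot x}z)$ preserves the norm. Since $|z|<2h$, it gives $|\nabla u|^2=(1+\mathcal O(h))|\nabla U|^2$. The quasi-periodicity condition becomes
$$U(x+n,O_{y\cdot n}\zeta)=e^{ik\cdot n}U(x,\zeta),\qquad n\in\mathbb Z^p.$$
Thus the component of $U$ belonging to the character $m$ is $(k-my)$-quasi-periodic in $x$. Separation of variables on $\mathbb R^p\times D$ yields
$$E_1(k)=(1+\mathcal O(h))\min_m\bigl(\gamma_m+c|k-my|^2\bigr),$$
which tends to $\psi^c(k)$ uniformly.

Finitely many such structures can be made disjoint by translations in $z$. The lowest band of their union is the minimum of their lowest bands. Lemma 3.2 completes the proof of part 2.

*Part 3.* Let $p=d$. Since $\psi^{c'}\to\psi^{c/d}$ uniformly as $c'\uparrow c/d$, it suffices to treat finite minima of functions $\psi^{c'}$ with $c'<c/d$.

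Fix one such function, and let $1/h$ be a large integer. Consider the graph with vertices $(x,s)\in h\mathbb Z^d\times\mathbb Z/Q\mathbb Z$, with $\sigma_v=0$, and with two kinds of edges:

- horizontal edges from $(x,s)$ to $(x+he_i,s)$, $i=1,\dots,d$, of weight $c'/h^2$;
- vertical edges from $(x,s)$ to $(x,s+1)$, of weight $\kappa$.

Let $n\in\mathbb Z^d$ act by $(x,s)\mapsto(x+n,s+n\cdot\beta)$. The $k$-quasi-periodic functions are spanned by
$$e^{i\xi\cdot x+2\pi ims/Q},\qquad m\in\mathbb Z/Q\mathbb Z,\quad\xi\equiv k-my\pmod{2\pi\mathbb Z^d}.$$
These are eigenfunctions, with eigenvalues
$$aS_Q(m)+c'\sum_{i=1}^d\frac4{h^2}\sin^2\frac{h\xi_i}2.$$
For given $m$ the minimum is attained at $\xi\in[-\pi,\pi]^d$. Hence $\lambda_1\to\psi^{c'}$ uniformly as $h\to0$. For a finite minimum of such functions, we take the disjoint union of the corresponding graphs.

Place the vertices equivariantly at distinct points, with $(x,s)$ within distance $h^2$ of $x$. Since $d\ge3$, there is a drawing whose horizontal edges have length at most $h+3h^2$ and whose vertical edges have length at most $3h^2$. At every vertex,
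$$\frac12\sum_{e\ni v}\mu_e\le\frac{dc'(1+3h)^2+9\kappa h^4}c<1$$
for small $h$. So (4.2) holds. By Lemmas 4.2 and 3.2 we have $\Lambda_1\in\mathcal B^d_c$, and by Lemma 4.1 we have $\Lambda_1-\lambda_1\to0$ uniformly as $h\to0$. This proves part 3. ∎

### 4.3. Proof of Theorem 2.1

Setting $z=mk$ in (2.2) gives (2.1). By part 1 of Theorem 2.3, every lowest band function therefore satisfies (2.1), and so does every uniform limit of such functions.

Conversely, let $f$ satisfy (2.1). We may assume that $f(0)=0$, so that $f\ge0$. For $c>0$ put
$$f_c(k)=\min_{y\in\mathbb T^d}\bigl(f(y)+c|k-y|^2\bigr).$$
Then $f_c(0)=0$. Since $f$ is uniformly continuous, $f_c\to f$ uniformly as $c\to\infty$.

Given $k$, take a minimising $y$ and set $a=f(y)$. Then $f_c(k)=a+c|k-y|^2$, and by (2.1),
$$f_c(z)\le f(my)+c|z-my|^2\le am^2+c|z-my|^2$$
for all $z$ and $m$. Hence $f_c\in\mathcal F^d_c$. Part 3 of Theorem 2.3 gives $f_c\in\mathcal B^d_{dc}$, and the theorem follows. ∎

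### 4.4. Proof of Theorem 2.4 for $d\ge3$

Approximate each $f_j$ by a real even trigonometric polynomial $g_j$, using the $C^r$-norm in the smooth case. Rearranging the values $g_j(k)$ in increasing order does not increase the uniform error.

Let $\mathbf 1=(1,\dots,1)^\top\in\mathbb R^{n+1}$, and let $W\colon\mathbb R^n\to\mathbb R^{n+1}$ be an isometry onto $\mathbf 1^\perp$. Write
$$W\operatorname{diag}\bigl(g_1(k),\dots,g_n(k)\bigr)W^\top=\sum_{l\in Z}X_le^{il\cdot k}.$$
Here $Z=-Z\subset\mathbb Z^d$ is a finite set containing $0$, and the matrices $X_l=X_{-l}$ are real and symmetric. Choose $T>0$ larger than all their entries, and let $T_0>0$. Put
$$t(k)=T_0+T\sum_{l\in Z}e^{il\cdot k},\qquad A(k)=\sum_{l\in Z}X_le^{il\cdot k}-t(k)\mathbf 1\mathbf 1^\top.$$
All entries of the non-zero Fourier coefficients of $A$ are negative. So $A$ is a negative model on the vertex set $\mathbb Z^d\times\{1,\dots,n+1\}$.

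Its eigenvalues are $g_1(k),\dots,g_n(k)$ and $-(n+1)t(k)$. For large $T_0$, the last one lies below $-2/\delta$ and below all the others. The graph has a drawing because $d\ge3$, and Proposition 4.4 gives the assertion with $s=1$. ∎

### 4.5. Proof of Theorem 2.5

Choose a smooth function $g$ with regular value $0$ such that $U=\{g<0\}$. Replacing $g(k)$ by $g(k)+g(-k)$, we may assume that $g$ is even.

We use the following consequence of the implicit function theorem. If $\tilde g$ is sufficiently close to $g$ in $C^\infty$, then $0$ is a regular value of $\tilde g$, and $\{\tilde g<0\}$ is the image of $\{g<0\}$ under a diffeomorphism $C^r$-close to the identity. The first assertion thus follows from the smooth case of Theorem 2.4 with $f_1=g$.

Now let $d\ge3$ and $0\in U$. By the same stability property, we may assume that $g$ is an even trigonometric polynomial with $g(0)<0$.

Let $\chi\ge0$ be a smooth even function, not identically zero, with small support around the origin. Put $\phi=\chi*\chi$. Then $\phi\ge0$ and all its Fourier coefficients are non-negative. If the support of $\chi$ is small enough, then $\operatorname{supp}\phi\subset\{g<0\}$, and $\hat\phi>0$ on the finite support of $\hat g$.

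For large $T$, all Fourier coefficients of $g-T\phi$ are therefore non-positive. This function has the same sign as $g$ everywhere, and it coincides with $g$ near the zero set. Its symmetric Fourier partial sums converge to it in $C^\infty$, and each of them is the band function of a negative model with $N=1$. Proposition 4.4 and the stability property give the assertion with $j=1$. ∎

## 5. The two-dimensional case

It remains to prove Theorem 2.4 for $d=2$, where a periodic graph need not have a drawing. We remove crossings and positive entries by adding vertices whose energies are very large in modulus. The two operations below are one-particle analogues of the subdivision and crossing gadgets of Oliveira and Terhal [OT].

Let $A$ be a model, let $v_1,\dots,v_l$ be distinct vertices, let $b_1,\dots,b_l$ be non-zero real numbers, and let $\tau=\pm1$. For $T>0$ we define a model $A_T$ by making the following changes periodically:

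- add a new vertex with diagonal entry $\tau T^2$;
- join it to each $v_i$ by an edge with entry $Tb_i$;
- add $\tau b_ib_j$ to the matrix entry between $v_i$ and $v_j$, for all $i,j$, including $i=j$.

**Lemma 5.1.** *As $T\to\infty$, one band of $A_T$ tends to $\tau\cdot\infty$, and the others tend to the bands of $A$, uniformly in $k$. For an everywhere simple band of $A$, the convergence holds in $C^\infty$.*

*Proof.* With a vector $b(k)$ of trigonometric polynomials we have
$$A_T(k)=\begin{pmatrix}A(k)+\tau b(k)b(k)^*&Tb(k)\\Tb(k)^*&\tau T^2\end{pmatrix}.$$
The Schur complement formula gives
$$\frac{\det(A_T(k)-E)}{\tau T^2-E}=\det\Bigl(A(k)-E+\Bigl(\tau-\frac1{\tau-ET^{-2}}\Bigr)b(k)b(k)^*\Bigr).$$
For bounded $E$, the right-hand side is analytic in $(k,E,T^{-2})$, and it equals $\det(A(k)-E)$ at $T^{-2}=0$. By Hurwitz's theorem and the compactness of the torus, $N$ eigenvalues converge uniformly to those of $A(k)$. The trace shows that the remaining one is $\tau T^2+\mathcal O(1)$. The last statement follows from the implicit function theorem. ∎

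We use two special cases.

*Subdivision.* For an edge $e=v_1v_2$, take $b_1=b_2=-|\alpha_e|^{1/2}$ and $\tau=-\operatorname{sgn}\alpha_e$. Then $\tau b_1b_2=-\alpha_e$. Thus $e$ is replaced by two consecutive edges with negative entries.

*Removal of a crossing.* Let $v_1,\dots,v_4$ lie in this order on the boundary of a closed disc. Suppose that the disc contains only the edges $v_1v_3$ and $v_2v_4$, which cross once and have entries $\alpha$ and $\alpha'$. Take $\tau=1$ and $b=(1,1,-\alpha,-\alpha')$, and put the new vertex at the crossing. The two edges are cancelled. They are replaced by four spokes and by four edges between neighbouring $v_i$, which we draw along the circle. No crossing remains in the disc.

*Proof of Theorem 2.4 for $d=2$.* Start with the model $A(k)=\operatorname{diag}(g_1(k),\dots,g_n(k))$, where the $g_j$ are as in Section 4.4. Represent its edges by a periodic family of arcs in general position. Then there are finitely many crossings per cell, all of them transversal double points.

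Surround each crossing by a small circle, and subdivide the edges at the points where they meet these circles. Next remove all crossings. Finally subdivide every edge whose entry is positive. After straightening the arcs near the vertices, we obtain a negative model with a drawing in $\mathbb R^2$.

Only finitely many operations have been performed. Choose their parameters $T$ successively large. By Lemma 5.1, $n$ consecutive bands of the resulting model are as close as we wish to the ordered values $g_j$, and all other bands are as far away as we wish. For $n=1$ the approximation holds in $C^r$. Proposition 4.4 completes the proof. ∎
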